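\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\dd}{\widehat{\partial}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\QQ}{\mathrm{Q}}
\newcommand{\Sw}{\mathrm{S}}
\newcommand{\SL}{\mathbf{SL}_2}
\newcommand{\GL}{\mathbf{GL}_2}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alg}{\mathrm{Alg}}

\begin{document}
\title{An elementary classification of the twisted large $N=4$\\ conformal superalgebras}
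\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang and Pianzola determined the automorphism group of the large $N=4$ conformal superalgebra and showed that exactly two twisted loop conformal superalgebras are based on it. We give short proofs of both results, using Schur's lemma and $2\times2$ matrices. Neither non-abelian cohomology nor centroids are needed, and the isomorphisms are given by explicit formulas.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The superconformal Lie algebras of conformal field theory are spanned by the modes of finitely many fields. The same fields can be given different boundary conditions, and one would like to know how many different algebras arise in this way.

In mathematical terms, the fields form a Lie conformal superalgebra $\A$ over $\C$, that is, a $\Z/2\Z$--graded $\C[\partial]$--module with products $a_{(n)}b$, $n\geqslant0$, obeying the axioms of \cite{K}. If $R$ is a commutative $\C$--algebra with a derivation $f\mapsto f'$, then $\A_R:=\A\otimes_\C R$ is again a Lie conformal superalgebra \cite[\S1.3]{KLP}, with
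\begin{equation}
\dd(a\otimes f)=\partial a\otimes f+a\otimes f',\qquad
(a\otimes f)_{(n)}(b\otimes g)=\sum_{j\geqslant0}\frac{1}{j!}\,(a_{(n+j)}b)\otimes f^{(j)}g.
\label{eq:base}
\end{equation}
Take for $R$ the ring $\Dh=\C[t^q\mid q\in\mathbb{Q}]$ with the derivation $d/dt$. A boundary condition is an automorphism $\sigma$ of $\A$ of finite order. It defines the {\it twisted loop conformal superalgebra}
$$\Lp(\A,\sigma)=\bigoplus_{q\in\mathbb{Q}}\{a\in\A\mid\sigma(a)=e^{2\pi iq}a\}\otimes t^q\subseteq\A_{\Dh},$$
and the $0$-th product makes $\Alg(\A,\sigma)=\Lp(\A,\sigma)/\dd\Lp(\A,\sigma)$ a Lie superalgebra.

Schwimmer and Seiberg \cite{SS} observed that certain twists can be undone by $t$--dependent automorphisms, a device known as spectral flow. For the large $N=4$ algebras of \cite{STV}, such automorphisms were examined in \cite{DST}. Kac, Lau and Pianzola \cite{KLP} later expressed the classification problem in terms of non-abelian cohomology and solved it for the $N=2$ and small $N=4$ algebras; see \cite{CP2011} for $N=1,2,3$.

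From now on $\A$ is the large $N=4$ conformal superalgebra. Chang and Pianzola computed the automorphism group of $\A_{\Dh}$ and proved that the $\Lp(\A,\sigma)$ fall into two isomorphism classes \cite[Theorems~3.5 and~4.4]{CP}. Their proof uses the descent theory of \cite{KLP}, a comparison of continuous with \'etale cohomology, vanishing theorems for torsors and for the Brauer group over $\C[t^{\pm1}]$, and a computation of centroids. Recently, Chen, Liu and Yang \cite[Theorems~9.3 and~9.4]{CLY} reduced the diagonalizable twists of all contact conformal superalgebras, among which $\A$ occurs as $K'_4$, to the identity and a reflection. They linearize an associated Poisson automorphism and reach $K_4'$ through its conformal derivations. Their aim is an exhaustive list of superconformal algebras, in which repetitions are allowed.

In this paper we prove the two theorems of \cite{CP} directly from the table of brackets, which is recalled in Section~\ref{sec:algebra}. In Section~\ref{sec:auto} the non-constant automorphisms are built from exponentials of zero modes, so that they need not be checked against the table. A single application of Schur's lemma then finds all automorphisms that fix the $\slt$--currents. In Section~\ref{sec:loop} we reduce a twist to one of two standard ones by diagonalizing $2\times2$ matrices. The two resulting algebras differ because only one of them has two commuting non-abelian ideals in its even part. Section~\ref{sec:forms}, which is not needed for the two theorems, recovers the classification of arbitrary forms \cite[Proposition~4.1]{CP} as well.

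The statements are thus due to Chang and Pianzola. So are the matrix presentation of $\A$, the formulas for its automorphisms, and the idea of first normalizing an automorphism on the currents. The untwisting in Section~\ref{sec:loop} is the spectral flow of \cite{SS,DST}, applied to the full automorphism group.
\bigskip

\noindent{\bf Notation:} We put $D=\C[t^{\pm1}]$ and $D_m=\C[t^{\pm1/m}]$. These are Euclidean domains with union $\Dh$. The units of $\Dh$ are the non-zero monomials $ct^q$, so every unit is a square. From here on $R$ is either $\C$, with the zero derivation, or $\Dh$. By $\Aut(\A_R)$ we mean the group of even $R$--linear bijections of $\A_R$ that commute with $\dd$ and preserve all products. An isomorphism {\it over $D$} is a $D$--linear isomorphism of conformal superalgebras. We write $[a_\lambda b]=\sum_n\frac{\lambda^n}{n!}a_{(n)}b$, and denote the identity matrix by $I$ and the matrix units by $E_{ij}$.

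\section{The large $N=4$ conformal superalgebra}
\label{sec:algebra}

For a $2\times2$ matrix $M$ let $M^\dag=M-\tr(M)I$, the negative of its adjugate. Then
\begin{equation}
M^{\dag\dag}=M,\qquad(MN)^\dag=-N^\dag M^\dag,\qquad X^\dag=X\ \ (X\in\slt),\qquad A^\dag=-A^{-1}\ \ (A\in\SL).
\label{eq:dag}
\end{equation}
In the presentation of \cite[\S2]{CP}, $\A=\C[\partial]\otimes V$, where
$$V_{\bar0}=\C\LL\oplus\TT^+(\slt(\C))\oplus\TT^-(\slt(\C))\oplus\C\UU,\qquad
V_{\bar1}=\GG(\C^{2\times2})\oplus\QQ(\C^{2\times2}),$$
and $\TT^\pm,\GG,\QQ$ are injective linear maps. One has $[\LL_\lambda v]=(\partial+\Delta\lambda)v$, with $\Delta=2,1,1,\frac32,\frac12$ for $v=\LL,\TT^\pm(X),\UU,\GG(M),\QQ(M)$ respectively. Up to skew-symmetry, the other non-zero brackets are
\begin{align*}
[\TT^\pm(X)_\lambda\TT^\pm(Y)]&=\TT^\pm([X,Y]),&[\UU_\lambda\GG(M)]&=\lambda\QQ(M),\\
[\TT^+(X)_\lambda\GG(M)]&=\GG(XM)-\lambda\QQ(XM),&[\TT^+(X)_\lambda\QQ(M)]&=\QQ(XM),\\
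[\TT^-(X)_\lambda\GG(M)]&=-\GG(MX)-\lambda\QQ(MX),&[\TT^-(X)_\lambda\QQ(M)]&=-\QQ(MX),
\end{align*}
and
\begin{align*}
[\GG(M)_\lambda\GG(N)]&=4\tr(MN^\dag)\LL+(\partial+2\lambda)\big(\Sw^+(M,N)+\Sw^-(M,N)\big),\\
[\QQ(M)_\lambda\GG(N)]&=2\tr(MN^\dag)\UU-\Sw^+(M,N)+\Sw^-(M,N),
\end{align*}
where $\Sw^+(M,N)=\TT^+(MN^\dag-NM^\dag)$ and $\Sw^-(M,N)=\TT^-(M^\dag N-N^\dag M)$. In particular, for $X\in\slt(\C)$,
\begin{equation}
\GG(I)_{(1)}\GG(X)=4\big(\TT^+(X)-\TT^-(X)\big),\qquad[\QQ(I)_\lambda\GG(X)]=-2\big(\TT^+(X)+\TT^-(X)\big).
\label{eq:IX}
\end{equation}

The elements $\GG(M)$ generate $\A$. Indeed, the elements $\TT^+(X)-\TT^-(X)$ and their brackets span both copies of $\slt(\C)$, and
$$\TT^+(X)_{(1)}\GG(M)=-\QQ(XM),\qquad\GG(I)_{(0)}\GG(I)=-8\LL,\qquad\QQ(I)_{(0)}\GG(I)=-4\UU.$$
Hence {\it an element of $\Aut(\A_R)$ is determined by its values on the $\GG(M)$}.

We extend $\TT^\pm,\GG,\QQ$ by $R$--linearity to matrices over $R$, and put $V_R=V\otimes R$. Since $\dd^k(v\otimes f)$ equals $\partial^kv\otimes f$ plus terms of lower degree in $\partial$,
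\begin{equation}
\A_R=\bigoplus_{k\geqslant0}\dd^kV_R\cong\C[\dd]\otimes_\C V_R.
\label{eq:free}
\end{equation}
So an $R$--linear endomorphism of $V_R$ has a unique extension to $\A_R$ commuting with $\dd$. The extension is $R$--linear because $f\circ\dd=\dd\circ f-f'$.

\section{Automorphisms of $\A$ and of $\A_{\Dh}$}
\label{sec:auto}

For $A\in\SL(R)$ and $f\in R$, define $R$--linear maps $\theta_A,\tau_f,\omega$ on $V_R$ by the following table, and extend them to $\A_R$ as above.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&\theta_A&\tau_f&\omega\\\hline
\LL&\LL+\TT^+(A'A^{-1})&\LL+f\UU&\LL\\
\TT^+(X)&\TT^+(AXA^{-1})&\TT^+(X)&\TT^-(X)\\
\TT^-(X)&\TT^-(X)&\TT^-(X)&\TT^+(X)\\
\UU&\UU&\UU&-\UU\\
\GG(M)&\GG(AM)-\QQ(A'M)&\GG(M)+\QQ(fM)&\GG(M^\dag)\\
\QQ(M)&\QQ(AM)&\QQ(M)&-\QQ(M^\dag)
\end{array}
$$
The Leibniz rule gives $\theta_A\theta_B=\theta_{AB}$. Clearly $\theta_I=\id$, $\tau_f\tau_g=\tau_{f+g}$ and $\omega^2=\id$.

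\begin{lemma}
\label{lem:exist}
The maps $\theta_A$, $\tau_f$ and $\omega$ belong to $\Aut(\A_R)$.
\end{lemma}
\begin{proof}
For even $a\in\A_R$, the zero mode $a_{(0)}$ is $R$--linear, commutes with $\dd$, and by the Jacobi identity is a derivation of every product. If it is nilpotent, then $\exp a_{(0)}\in\Aut(\A_R)$.

Let $X\in\slt(R)$. By (\ref{eq:base}), $\TT^+(X)_{(0)}$ kills $\UU$ and $\TT^-(Y)$, and sends
$$\LL\mapsto\TT^+(X'),\quad\TT^+(Y)\mapsto\TT^+([X,Y]),\quad\GG(M)\mapsto\GG(XM)-\QQ(X'M),\quad\QQ(M)\mapsto\QQ(XM).$$
If $X\in RE_{12}$ or $X\in RE_{21}$, then $X^2=XX'=X'X=0$, so this operator is nilpotent with exponential $\theta_{I+X}$. The matrices $I+X$ generate $\SL(R)$, by the Euclidean algorithm. Thus every $\theta_A$ is an automorphism.

Next adjoin to $R$ an indeterminate $h$ with $h'=f$. The zero mode $(h\UU)_{(0)}$ of $\A_{R[h]}$ sends $\LL\mapsto f\UU$ and $\GG(M)\mapsto\QQ(fM)$, and kills $\TT^\pm(X)$, $\UU$ and $\QQ(M)$. It therefore restricts to a derivation of $\A_R$ of square zero, with exponential $\tau_f$.

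Finally, $\omega$ permutes the defining relations. It exchanges those for $\TT^+$ with those for $\TT^-$, since $(XM)^\dag=-M^\dag X$. It carries the odd--odd relations for $(M,N)$ to those for $(M^\dag,N^\dag)$, since $\omega\Sw^\pm(M,N)=\Sw^\mp(M^\dag,N^\dag)$ and $\tr(MN^\dag)=\tr(M^\dag N)$. The relations for $\LL$ and $\UU$ and the vanishing brackets are visibly preserved.
\end{proof}

Put $\theta_{A,B}=\theta_A\,\omega\theta_B\omega$ for $A,B\in\SL(R)$. It acts on $\TT^+(\slt(R))$ and $\TT^-(\slt(R))$ as conjugation by $A$ and by $B$ respectively.

\begin{lemma}
\label{lem:rel}
The map $(A,B,f)\mapsto\theta_{A,B}\tau_f$ is a homomorphism on $\SL(R)\times\SL(R)\times(R,+)$ with kernel $\{(I,I,0),(-I,-I,0)\}$, and $\omega\,\theta_{A,B}\tau_f\,\omega=\theta_{B,A}\tau_{-f}$.
\end{lemma}
\begin{proof}
The table gives $\omega\tau_f\omega=\tau_{-f}$. By (\ref{eq:dag}), $\omega\theta_B\omega$ sends $\GG(M)$ to $\GG(MB^{-1})+\QQ(M(B^{-1})')$ and $\QQ(M)$ to $\QQ(MB^{-1})$. Hence the product of $\theta_A$, $\omega\theta_B\omega$ and $\tau_f$, taken in any order, sends $\GG(M)$ to
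$$\GG(AMB^{-1})+\QQ\big(fAMB^{-1}-A'MB^{-1}+AM(B^{-1})'\big).$$
So these three automorphisms commute, which proves the first and last assertions. If their product is the identity, then $AM=MB$ for all $M$. This forces $A=B=\pm I$, and then $f=0$. The converse is clear from the same formula.
\end{proof}

Let $\s=\TT^+(\slt(R))\oplus\TT^-(\slt(R))$. This is a Lie algebra over $R$, and $[x_\lambda y]=[x,y]$ for $x,y\in\s$. In the next proof, the first paragraph follows \cite{CP}, and the second proves the case of \cite[Theorem~3.4]{KLP} that we need.

\begin{lemma}
\label{lem:currents}
Every $\varphi\in\Aut(\A_R)$ agrees on $\s$ with some $\theta_{A,B}\,\omega^\varepsilon$, $\varepsilon\in\{0,1\}$.
\end{lemma}
\begin{proof}
Consider the ideal $\mathcal{J}=\C[\dd](\s\oplus R\UU)$ of the even part of $\A_R$. Suppose that $x\in\s$ and $\varphi(x)\equiv\sum_{k\leqslant n}\dd^k(f_k\LL)$ modulo $\mathcal{J}$, with $f_n\neq0$. Then the coefficient of $\lambda^{2n+1}$ in $[\varphi(x)_\lambda\varphi(x)]$ is $2(-1)^nf_n^2\LL$ modulo $\mathcal{J}$, contrary to $[x_\lambda x]=0$. So $\varphi(\s)\subseteq\mathcal{J}$. As $\s=[\s,\s]$ and all products in $\mathcal{J}$ lie in $\C[\dd]\s$, it follows that $\varphi$ preserves $\C[\dd]\s$. So does $\varphi^{-1}$.

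Write $\varphi(x)=\sum_{k=0}^d\dd^k\varphi_k(x)$ for $x\in\s$, with $\C$--linear maps $\varphi_k:\s\to\s$ and $\varphi_d\neq0$. A common bound $d$ exists because $\s$ is finitely generated over $R$ and multiplication by $R$ does not raise the degree in $\dd$. The map $\varphi_0$ is onto, since $\varphi$ maps $\C[\dd]\s$ onto itself. In the independent variables $\mu=-\lambda$ and $\nu=\dd+\lambda$, the identity $[\varphi(x)_\lambda\varphi(y)]=\varphi([x,y])$ reads
$$\sum_{j,k}\mu^j\nu^k[\varphi_j(x),\varphi_k(y)]=\sum_k(\mu+\nu)^k\varphi_k([x,y]).$$
If $d>0$, the coefficients of $\nu^d$ and of $\mu^d\nu^d$ show that $\varphi_d(\s)$ is an abelian ideal of the complex Lie algebra $\s$. Its span over the fraction field $F$ of $R$ is then a non-zero abelian ideal of $\slt(F)\oplus\slt(F)$, which is impossible. Hence $d=0$, and $\varphi$ restricts to an automorphism of $\s$.

Over $F$ this automorphism permutes the two simple ideals, so we can choose $\varepsilon$ such that $\varphi\omega^\varepsilon$ preserves both copies of $\slt(R)$. On each copy it is conjugation by some $A\in\GL(F)$, because $\slt(F)$ has only one faithful two-dimensional module up to isomorphism. As $\C$ and the $D_m$ are principal ideal domains, we may scale $A$ so that its entries lie in $R$ and generate the unit ideal. Conjugation by $A$ preserves $R^{2\times2}=\slt(R)\oplus RI$, and the entries of the matrices $AE_{ij}A^{-1}$ are, up to sign, all the quotients $ab/\det A$ with $a,b$ entries of $A$. Hence $\det A$ is a unit of $R$. Dividing $A$ by a square root of this unit, we get $A\in\SL(R)$.
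\end{proof}

\begin{lemma}
\label{lem:schur}
If $\psi\in\Aut(\A_R)$ fixes $\s$ pointwise, then $\psi=\theta_{\pm I,I}\,\tau_f$ for some $f\in R$.
\end{lemma}
\begin{proof}
The map $\psi$ commutes with the operators $\TT^\pm(X)_{(0)}$, $X\in\slt(\C)$. By (\ref{eq:free}), they make the odd part of $\A_R$ a direct sum of copies of the simple $\slt(\C)\oplus\slt(\C)$--module $\C^{2\times2}$. Schur's lemma yields $p_k,q_k\in R$, almost all zero, such that
$$\psi\GG(M)=\sum_k\dd^k\big(\GG(p_kM)+\QQ(q_kM)\big)\qquad(M\in\C^{2\times2}).$$
Apply $\psi$ to the two relations for $[\TT^\pm(X)_\lambda\GG(M)]$, and write $N$ for $XM$ in the first and for $-MX$ in the second. We obtain
$$\psi\GG(N)\mp\lambda\,\psi\QQ(N)=\sum_k(\dd+\lambda)^k\big(\GG(p_kN)+\QQ(q_kN)\mp\lambda\QQ(p_kN)\big).$$
Both identities hold for all $N\in\C^{2\times2}$, since $X$ may be taken invertible. In their sum the left side is free of $\lambda$, so $p_k=q_k=0$ for $k>0$. Their difference then gives $\psi\QQ(N)=\QQ(p_0N)$. Applying $\psi$ to the second formula of (\ref{eq:IX}), we get $p_0^2=1$. Thus $p_0=\pm1$, and $\psi$ agrees with $\theta_{p_0I,I}\,\tau_{p_0q_0}$ on the generators $\GG(M)$.
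\end{proof}

\begin{theorem}[{\cite[Theorem~3.5 and Remark~3.6]{CP}}]
\label{thm:aut}
For $R=\C$ and for $R=\Dh$, the map $(A,B,f,\varepsilon)\mapsto\theta_{A,B}\tau_f\omega^\varepsilon$ induces an isomorphism
$$\left(\frac{\SL(R)\times\SL(R)}{\langle(-I,-I)\rangle}\times\mathbf{G}_a(R)\right)\rtimes\Z/2\Z\ \cong\ \Aut(\A_R),$$
where $\mathbf{G}_a(R)=(R,+)$ and $\Z/2\Z$ acts by $(A,B,f)\mapsto(B,A,-f)$.
\end{theorem}
\begin{proof}
It is an injective homomorphism by Lemma~\ref{lem:rel}, since $\varepsilon$ can be read off from the image of $\UU$. Given $\varphi\in\Aut(\A_R)$, Lemma~\ref{lem:currents} provides $A,B,\varepsilon$ such that $\theta_{A,B}^{-1}\,\varphi\,\omega^\varepsilon$ fixes $\s$ pointwise. By Lemma~\ref{lem:schur}, $\varphi=\theta_{\pm A,B}\tau_f\omega^\varepsilon$.
\end{proof}

\section{Classification of the twisted loop algebras}
\label{sec:loop}

Let $\gamma$ be the $\C$--algebra automorphism $t^q\mapsto e^{-2\pi iq}t^q$ of $\Dh$. It commutes with $d/dt$, and so acts on the complex conformal superalgebra $\A_{\Dh}$ through the second factor. By definition, $\Lp(\A,\sigma)$ is the set of fixed points of $\sigma\gamma$.

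The table of Section~\ref{sec:auto} shows that $\gamma\omega=\omega\gamma$ and $\gamma\,\theta_{A,B}\tau_f\,\gamma^{-1}=\theta_{\gamma(A),\gamma(B)}\tau_{\gamma(f)}$. Let $\varphi=\theta_{A,B}\tau_f\omega^\varepsilon$ and $\psi=\theta_{P_1,P_2}\tau_g$ be elements of $\Aut(\A_{\Dh})$. By Lemma~\ref{lem:rel}, we have $(\varphi\gamma)\psi=\psi(\omega^\varepsilon\gamma)$ as soon as
\begin{equation}
\begin{aligned}
A\gamma(P_1)&=P_1,\quad&B\gamma(P_2)&=P_2,\quad&f&=g-\gamma(g)\qquad&&\text{if }\varepsilon=0,\\
A\gamma(P_2)&=P_1,&B\gamma(P_1)&=P_2,&f&=g+\gamma(g)&&\text{if }\varepsilon=1.
\end{aligned}
\label{eq:gauge}
\end{equation}
In that case $\psi$ restricts to an isomorphism over $D$ from $\Lp(\A,\omega^\varepsilon)$ onto the fixed points of $\varphi\gamma$.

\begin{proposition}
\label{prop:untwist}
If $\sigma=\theta_{A,B}\tau_f\omega^\varepsilon\in\Aut(\A)$ has finite order, then $\Lp(\A,\sigma)\cong\Lp(\A,\omega^\varepsilon)$ over $D$.
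\end{proposition}
\begin{proof}
A matrix $C\in\SL(\C)$ of finite order can be written as $H\,\mathrm{diag}(e^{2\pi ir},e^{-2\pi ir})H^{-1}$, with $H\in\GL(\C)$ and $r\in\mathbb{Q}$. For $k\geqslant1$, the matrix
$$P(C,k)=H\,\mathrm{diag}(t^{r/k},t^{-r/k})\,H^{-1}\in\SL(\Dh)$$
is then a solution $P$ of $C\gamma^k(P)=P$.

If $\varepsilon=0$, then $\sigma^m=\theta_{A^m,B^m}\tau_{mf}$. By Lemma~\ref{lem:rel}, $f=0$ and $A,B$ have finite order. So (\ref{eq:gauge}) is solved by $P_1=P(A,1)$, $P_2=P(B,1)$ and $g=0$.

If $\varepsilon=1$, then $\sigma^2=\theta_{AB,BA}$, so $AB$ has finite order. Now (\ref{eq:gauge}) is solved by $P_1=P(AB,2)$, $P_2=B\gamma(P_1)$ and $g=f/2$.
\end{proof}

\begin{proposition}
\label{prop:distinct}
The even part of $\Alg(\A,\id)$ has two commuting non-abelian ideals, and the even part of $\Alg(\A,\omega)$ does not. Both are regarded here as complex Lie algebras.
\end{proposition}
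\begin{proof}
For $\sigma=\id$ or $\omega$, (\ref{eq:free}) identifies $\Alg(\A,\sigma)$ with the fixed points of $\sigma\gamma$ in $V_{\Dh}=\A_{\Dh}/\dd\A_{\Dh}$. In this quotient (\ref{eq:base}) gives
$$\big[f\LL+\TT^+(X_+)+\TT^-(X_-)+g\UU,\ \TT^\pm(Y)\big]=\TT^\pm\big([X_\pm,Y]-fY'\big).$$
For $\sigma=\id$, the required ideals are therefore $\TT^+(\slt(D))$ and $\TT^-(\slt(D))$.

For $\sigma=\omega$, put $\TT(X)=\TT^+(X)+\TT^-(\gamma(X))$. The even part consists of the elements
$$x=f\LL+\TT(X)+g\UU,\qquad f\in D,\quad X\in\slt(D_2),\quad g\in t^{1/2}D,$$
and $[x,\TT(Y)]=\TT([X,Y]-fY')$. A non-abelian ideal $\mathfrak{a}$ contains such an $x$ with $(f,X)\neq(0,0)$. Then $[x,\TT(Y)]\neq0$ for a suitable constant $Y$ if $X\neq0$, and for $Y=tE_{12}$ if $X=0$. Thus $\{Z\mid\TT(Z)\in\mathfrak{a}\}$ is a non-zero ideal of $\slt(D_2)$. Over the fraction field $F$ of $D_2$, it spans the simple Lie algebra $\slt(F)$. If two non-abelian ideals commuted, $\slt(F)$ would be abelian.
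\end{proof}

\begin{theorem}[{\cite[Theorem~4.4]{CP}}]
\label{thm:main}
For each automorphism $\sigma$ of $\A$ of finite order, the complex conformal superalgebra $\Lp(\A,\sigma)$ is isomorphic to exactly one of $\Lp(\A,\id)$ and $\Lp(\A,\omega)$: to the first if $\sigma(\UU)=\UU$, and to the second if $\sigma(\UU)=-\UU$. The same holds for isomorphism over $D$, and for the Lie superalgebras $\Alg(\A,\sigma)$.
\end{theorem}
\begin{proof}
An isomorphism over $D$ is an isomorphism over $\C$, and the latter induces an isomorphism of the associated Lie superalgebras. So Theorem~\ref{thm:aut} for $R=\C$ and Proposition~\ref{prop:untwist} give the isomorphism in all three senses, while Proposition~\ref{prop:distinct} separates the two cases in all three senses.
\end{proof}

\section{Arbitrary twisted forms}
\label{sec:forms}

A {\it form} of $\A_D$ is a differential conformal superalgebra $\mathcal{F}$ over $(D,d/dt)$, in the sense of \cite{KLP}, for which there is a $\Dh$--linear isomorphism $\mathcal{F}\otimes_D\Dh\cong\A_{\Dh}$. The structure on the left is again given by (\ref{eq:base}). To classify forms we solve (\ref{eq:gauge}) for non-constant $A,B,f$, by the classical argument for Hilbert's Theorem~90.

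\begin{proposition}[{\cite[Proposition~4.1]{CP}}]
Up to isomorphism over $D$, the only forms of $\A_D$ are $\Lp(\A,\id)$ and $\Lp(\A,\omega)$.
\end{proposition}
\begin{proof}
Transport $1\otimes\gamma$ from $\mathcal{F}\otimes_D\Dh$ to an operator $\Gamma$ on $\A_{\Dh}$. Since $\Dh=\bigoplus_{0\leqslant q<1}Dt^q$, the fixed points of $\Gamma$ form a copy of $\mathcal{F}$. The map $\Gamma\gamma^{-1}$ is $\Dh$--linear, so $\Gamma=\theta_{A,B}\tau_f\omega^\varepsilon\gamma$ by Theorem~\ref{thm:aut}. Put $\eta=(-1)^\varepsilon\gamma$. To solve (\ref{eq:gauge}) it suffices to solve
$$f=g-\eta(g)\qquad\text{and}\qquad C\gamma^k(P)=P,\quad P\in\SL(\Dh).$$
Here $(C,k)$ runs over $(A,1)$ and $(B,1)$ if $\varepsilon=0$. If $\varepsilon=1$, we take $(C,k)=(A\gamma(B),2)$ and set $P_1=P$, $P_2=B\gamma(P)$.

All orbits of $\Gamma$ are finite. Choose an even $m$ such that $\Gamma^m$ fixes $V$ pointwise and $A,B,f$ are defined over $D_m$. Then $\Gamma^m=\gamma^m$. Expanding $\Gamma^m$ and using Lemma~\ref{lem:rel}, we find
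$$f+\eta(f)+\dots+\eta^{m-1}(f)=0,\qquad C\,\gamma^k(C)\cdots\gamma^{m-k}(C)=\pm I.$$
After doubling $m$ we may assume that the sign is $+$. As $\eta^m=\id$ on $D_m$, the first identity says that $f$ has no component in the fixed space of $\eta$. Hence $f=g-\eta(g)$ for some $g$.

The second identity says that the operator $\rho=C\gamma^k$ on $D_m^2$ satisfies $\rho^{m/k}=\id$. If $W$ is its fixed space, then its eigenspace decomposition is
$$D_m^2=\bigoplus_{0\leqslant j<m/k}t^{j/m}W.$$
So $W$ is a free module of rank two over the principal ideal domain $D_k$, and it spans $D_m^2$ over $D_m$. A basis of $W$ gives the columns of a matrix $P\in\GL(D_m)$ with $C\gamma^k(P)=P$. Its determinant is fixed by $\gamma^k$, so dividing the first column by $\det P$ yields a solution in $\SL(\Dh)$.
\end{proof}

\end{document}
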